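\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the number of couplings at which a Pauli operator has zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_B(T)$ be the sum over $0<t\le T$ of the nullities of the Pauli operators on $\mathbb R^3$ with magnetic fields $tB$. We show that the known cubic upper bound for $N_B$ has the correct order, in two senses: (i) the supremum of $N_B(T)$ over the unit ball of $L^{3/2}$ is comparable to $T^3$, and this order is reached on a bounded set of smooth fields on $\mathbb S^3$, with couplings that may be prescribed; (ii) for each $\varepsilon>0$ there is one smooth field in $L^{3/2}(\mathbb R^3)$ with $N_B(T)\ge T^3/(\log T)^{2+\varepsilon}$ for all large $T$.
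\end{abstract}

\section{Introduction}

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices and let $B=\curl A$ be a magnetic field on $\mathbb R^3$. The Pauli operator in $[L^2(\mathbb R^3)]^2$ is
\[
\mathbb P_A=\mathbb D_A^2,\qquad \mathbb D_A=\sigma\cdot\Bigl(\frac1i\nabla+A\Bigr).
\]
The non-zero elements of its kernel are called zero modes, and $\nul\mathbb P_A$ is the dimension of that kernel. Zero modes cause the collapse of a one-electron atom of large nuclear charge in a self-generated field \cite{FLL}. We write $\mathcal B$ for the Banach space of divergence-free fields in $[L^{3/2}(\mathbb R^3)]^3$. Each has a potential with $\|A\|_3\le C\|B\|_{3/2}$; see \cite[Lemma 2.2]{BE}. We call $t>0$ a \emph{coupling} of $B$, or of $A$, if $\nul\mathbb P_{tA}>0$.

The first field with zero modes was found by Loss and Yau \cite{LY}, and Erd\H os and Solovej \cite{ES} placed it in a large family built from the Hopf map. Balinsky and Evans \cite{BE} proved that every $B\in\mathcal B$ has only finitely many couplings in a bounded interval, and that the fields without zero modes contain an open dense set. Thus
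\[
N_B(T)=\sum_{0<t\le T}\nul\mathbb P_{tA}
\]
is finite. To make their theorem quantitative is to determine how large $N_B(T)$ can be.

The position of the first coupling is now understood. Frank and Loss \cite{FL} bounded it from below, and Wang and Zhang \cite{WZ} recently obtained the sharp inequality $t\|B\|_{3/2}\ge3|\mathbb S^3|^{2/3}$. For the local structure of the set of fields with zero modes, and for classes of fields without couplings, see \cite{E1,M}. For large $T$, the best general estimate is that of Elton and Ta \cite{ET},
\begin{equation}\label{ET}
N_B(T)\le C\|A\|_3^3\,T^3\le C'\|B\|_{3/2}^3\,T^3 .
\end{equation}
The known examples grow more slowly. If $B$ is the Erd\H os--Solovej field obtained from a two-form $F$ on $\mathbb S^2$ with non-zero flux, Elton \cite{E2} showed that
\[
N_B(T)=\frac{T^2}{8\pi^2}\Bigl|\int F\Bigr|\int|F|+o(T^2).
\]
He left open whether (\ref{ET}) might be sharp for some other field. We know of no earlier example with faster than quadratic growth.

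We show that the true exponent is $3$. The following statements are proved in Theorems \ref{main}, \ref{uniform} and \ref{single}.
\begin{itemize}
\item There are a bounded subset of the smooth one-forms on $\mathbb S^3$ and constants $c,c'>0$ such that, for large $T$, \emph{any} set of at most $cT^3$ points within $c'T$ of $T$ consists of couplings of one of these forms.
\item For large $T$, $\ cT^3\le\sup\{N_B(T):\|B\|_{3/2}\le1\}\le CT^3$.
\item For each $\varepsilon>0$ there is a smooth $B\in\mathcal B$ with $N_B(T)\ge T^3/(\log T)^{2+\varepsilon}$ for all large $T$. If $\omega(T)\to\infty$, however slowly, then $\limsup\omega(T)N_B(T)/T^3=\infty$ for all $B$ in a dense $G_\delta$ subset of $\mathcal B$.
\end{itemize}
So no amount of smoothness improves the order of (\ref{ET}) uniformly in the field, and no function which is $o(T^3)$ bounds the growth of every $N_B$. We do not decide whether a single field can have $\limsup N_B(T)/T^3>0$. Also, the single fields constructed here do not extend smoothly to $\mathbb S^3$.

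The Loss--Yau pencil $t\mapsto\mathbb D_{tA}$ has about $T^3$ eigenvalues of modulus at most $T$, nearly all of them non-real. We modify the field near one circle so as to create an extremely accurate approximate zero mode for all $t$ near $T$. An exponentially small perturbation then couples this mode to the non-real eigenvalues, with strengths chosen to bring a fixed proportion of them onto the real axis. Several ingredients are adapted from elsewhere. The approximate zero mode comes from the Aharonov--Casher substitution \cite{AC}, and the spectrum of the Hopf field is known from \cite{ES}. Bounding a resolvent by a small random perturbation is in the spirit of Sj\"ostrand \cite{S}. The last step is a form of pole assignment in the sense of control theory \cite{W}.

\section{Preliminaries}

For $A\in L^3$, the operator $K_A=\mathbb D_0^{-1}\,\sigma\cdot A$ is compact on $[L^3(\mathbb R^3)]^2$, and $\|K_A\|\le C\|A\|_3$. By \cite[\S\S2, 3]{FL}, a weak solution of $\mathbb D_{tA}\psi=0$ which lies in $L^p$ for one $p\in(3/2,\infty)$ lies in all these spaces and in $H^1$. Hence $\ker\mathbb P_{tA}=\ker(1+tK_A)$.

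We call a coupling \emph{simple} if the kernel is spanned by one spinor $\psi$ and $(\sigma\cdot A\,\psi,\psi)\ne0$. This property is gauge invariant. The adjoint $\sigma\cdot A\,\mathbb D_0^{-1}$ of $K_A$ has the same non-zero eigenvalues as $K_A$, with the same algebraic multiplicities, and with eigenvectors $\sigma\cdot A\,\psi$. So the spectrum of $K_A$ is symmetric about the real axis, and $t$ is simple exactly when $-1/t$ is an algebraically simple eigenvalue. In particular, simple couplings persist under small perturbations of $A$ in $L^3$, or of $B$ in $\mathcal B$.

Stereographic projection takes a smooth one-form on $\mathbb S^3$ to a potential with $|A|=O(|x|^{-2})$ and $|B|=O(|x|^{-4})$. It preserves the nullity \cite[Theorem 8.7]{ES} and the conformally invariant quantities $\|A\|_3$, $\|B\|_{3/2}$ and $(\sigma\cdot A\,\psi,\psi)$. Until Theorem \ref{main} is proved we work on $\mathbb S^3$.

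Throughout, $T$ is large and $\Delta_r=\{t\in\mathbb C:|t-T|<rT\}$. Constants $C,c>0$ are independent of $T$, of the index $k$ below, and of the parameters $r$ and $\eta$ chosen at the end. Powers of $T$ are absorbed into $e^{CT}$. A function is \emph{real} if $F(\bar t)=\overline{F(t)}$, and $F\equiv G \pmod p$ means that $(F-G)/p$ is holomorphic at the zeros of $p$. We use two classical facts; see, for example, \cite{L}.
\begin{itemize}
\item[(F1)] (Two-constants theorem.) Let $F$ be holomorphic and bounded by $1$ in a fixed disc, with $\|F\|_{L^2(I)}\le\epsilon$ on a real interval $I$ of fixed length in a fixed smaller disc. Then $|F|\le C\epsilon^\gamma$ on the smaller disc, for a fixed $\gamma>0$.
\item[(F2)] (Cartan's lemma.) A polynomial $n$ of degree at most $d$ satisfies $|n|\ge C^{-d}\max_{|z|\le R}|n|$ on some circle $|z|=R'$ with $R/2\le R'\le R$.
\end{itemize}

Write the points of $\mathbb S^3$ as $(e^{i\xi_1}\cos\theta,e^{i\xi_2}\sin\theta)$. We use the orthonormal frame of these coordinates, multiply spinors by $(\sin\theta\cos\theta)^{1/2}$, and give the torus of angles $\xi$ total mass one. Spinors are then antiperiodic in $\xi_1$ and $\xi_2$. If
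\[
A=a_1(\theta)\cos\theta\,d\xi_1+a_2(\theta)\sin\theta\,d\xi_2,
\]
then $\mathbb D_{tA}$ preserves each \emph{sector} $\{\psi(\theta)e^{ik\cdot\xi}\}$, $k\in(\mathbb Z+\frac12)^2$. It acts there, in $[L^2(0,\pi/2)]^2$, as
\begin{equation}\label{Dk}
D_k(t)=J(\partial_\theta-m_2\sigma_3-m_1\sigma_1),\qquad m_1=\frac{k_1}{\cos\theta}+ta_1,\quad m_2=\frac{k_2}{\sin\theta}+ta_2,
\end{equation}
where $J=-i\sigma_2$. Both endpoints are in the limit-point case. In a rotated frame, $\psi=e^{\beta(\theta)J}(u,v)^\top$, the equation $D_k(t)\psi=0$ reads
\begin{equation}\label{rot}
u'=\lambda u+(\nu+\beta')v,\qquad v'=(\nu-\beta')u-\lambda v,
\end{equation}
with $\lambda=m_2\cos2\beta+m_1\sin2\beta$ and $\nu=m_1\cos2\beta-m_2\sin2\beta$.

Consider first the \emph{model potential} $(a_1,a_2)=-w(\cos\theta,\sin\theta)$, where
\[
w=1+c_0T^{-1}\cos2\theta .
\]
For $c_0=0$ this is the Hopf form, a multiple of the Loss--Yau potential. With $\beta=-\theta/2$ and $L=k_1+k_2$, the operator (\ref{Dk}) becomes
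\[
\widehat D_k(t)=\frac12+(L-tw)\sigma_3+\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix},\qquad Q=\partial_\theta+k_1\tan\theta-k_2\cot\theta .
\]
For $k_1,k_2>0$, let $e_n$ $(n\ge0)$ and $-e_n'$ $(n\ge1)$ be the orthonormal bases obtained by normalising
\[
\sin^{k_2}\!\theta\cos^{k_1}\!\theta\,P_n^{(k_2-\frac12,k_1-\frac12)}(\cos2\theta),\qquad
\sin^{k_2+1}\!\theta\cos^{k_1+1}\!\theta\,P_{n-1}^{(k_2+\frac12,k_1+\frac12)}(\cos2\theta),
\]
where $P_n^{(\cdot,\cdot)}$ are the Jacobi polynomials \cite{Sz}. Then $Qe_0=0$ and $Qe_n=\omega_ne_n'$, with $\omega_n=2\sqrt{n(n+L)}$. The eigenvalues of $D_k(0)$ are therefore $\frac12+L$ and $\frac12\pm(L+2n)$. Conjugating by Pauli matrices, we find $\|D_k(0)^{-1}\|\le(|k_1|+|k_2|)^{-1}$ for every $k$.

All our potentials will satisfy $|(a_1,a_2)|\le2$. We call $k$ \emph{low} if $|k_1|+|k_2|\le10T$. For all other $k$, $\|D_k(t)^{-1}\|\le1$ when $|t|\le2T$.

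The purpose of the factor $w$ is to split the multiple eigenvalues of the Hopf pencil. Put $y_{L,n}=(\omega_n^2-\frac14)^{1/2}$. The next lemma fixes $c_0$.

\begin{lemma}\label{model}
Let $c_0>0$ be small enough. Suppose that $|L-T|\le T/10$, that $j=k_1-k_2$ satisfies $|j|\le T/10$, and that $n\ge1$ and $y_{L,n}\le T/10$. Then there is a point $\hat t_{L,n,j}$ within $1/8$ of $t^0=L+iy_{L,n}$ at which $\widehat D_k(t)$ has a kernel, and
\[
\|\widehat D_k(t)^{-1}\|\le\frac{C}{|t-\hat t_{L,n,j}|}\quad\bigl(|t-t^0|\le\tfrac14\bigr),\qquad
|\hat t_{L,n,j}-\hat t_{L,n,j'}|\ge\frac{c|j-j'|}{T}.
\]
\end{lemma}

\begin{proof}
In the above bases, $\sigma_3\widehat D_k(t)=X-t-\tau x_j$. Here $\tau=c_0t/T$, the matrix $x_j$ represents multiplication by $\cos2\theta$, and $X$ is the direct sum of the number $L+\frac12$ and the blocks
\[
L+\begin{pmatrix}1/2&\omega_n\\-\omega_n&-1/2\end{pmatrix},\qquad n\ge1 .
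\]
Thus $X$ does not depend on $j$, and it is diagonalised by an operator of condition number $1+O(T^{-1/2})$. Its eigenvalue $t^0$ is simple, and at distance at least $2$ from the others. Let $\Pi$ be the corresponding Riesz projection and $R(t)=(X-t)^{-1}(1-\Pi)$, so that $\|R(t)\|\le1$ for $|t-t^0|\le\frac12$. The Schur complement of $X-t-\tau x_j$ is the scalar
\[
F_j(t)=t^0-t-\tau\operatorname{tr}\bigl(\Pi x_j(1-\tau R(t)x_j)^{-1}\bigr)=t^0-t+O(c_0).
\]
It has a unique zero $\hat t_{L,n,j}=t^0+O(c_0)$, and $|F_j(t)|$ is comparable to $|t-\hat t_{L,n,j}|$ for $|t-t^0|\le\frac14$. This gives the resolvent bound.

By the Jacobi recurrence, $x_j$ is tridiagonal in each basis. Its diagonal entries at $e_n$ and $e_n'$ are $j(L\mp1)/((2n+L)^2-1)$. Its off-diagonal entries are bounded by $1$, and depend on $j$ only through a factor $\{(n'+k_1)(n'+k_2)\}^{1/2}$ with $n'\ge0$. Since $k_1,k_2\ge T/3$, we obtain $\|x_j-x_{j'}\|\le C|j-j'|/T$. Moreover, $\operatorname{tr}\Pi x_j$ is $j$ times a number independent of $j$ and of modulus at least $c/T$. Hence $|F_j(t)-F_{j'}(t)|\ge|\tau|(c-Cc_0)|j-j'|/T$, and the last assertion follows.
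\end{proof}

\begin{lemma}\label{regular}
Suppose that near each endpoint $a_1,a_2$ agree with functions which are holomorphic and bounded in a fixed disc about that endpoint. For low $k$, the equation $D_k(t)\psi=0$ has solutions $\psi^L_k$ and $\psi_k^R$, square integrable near $0$ and $\pi/2$ respectively, which are real entire functions of $t$. For $|t|\le4T$ and $\theta$ in a fixed compact subinterval of $(0,\pi/2)$,
\[
e^{-CT}\le|\psi_k^L|,\ |\psi^R_k|\le e^{CT}.
\]
\end{lemma}

\begin{proof}
The two endpoints are alike. Near $0$, put $\kappa=|k_2|$ and $\psi=\theta^\kappa Y$. After interchanging components if $k_2<0$, the equation becomes
\begin{equation}\label{volt}
Y(\theta)=\binom10+\int_0^\theta\begin{pmatrix}1&0\\0&(s/\theta)^{2\kappa}\end{pmatrix}H(s,t)Y(s)\,ds,
\end{equation}
where $H$ is holomorphic, affine in $t$, and $|H|\le C(T+|t|)$. Gronwall's inequality along rays gives a holomorphic solution with $|Y|\le e^{C(T+|t|)}$. As $|Y(0)|=1$, (F1) gives $|Y|\ge e^{-CT}$ at some point of a fixed interval of positive numbers. Another use of Gronwall's inequality completes the proof.
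\end{proof}

Let $W(\psi,\phi)=\psi_1\phi_2-\psi_2\phi_1$, and put $f_k(t)=W(\psi_k^R,\psi_k^L)$. This function is real and entire, and $|f_k|\le e^{CT}$ for $|t|\le4T$. The kernel of $D_k(t)^{-1}$ is
\begin{equation}\label{green}
\frac{\psi_k^R(\theta)\psi_k^L(\theta')^\top}{f_k}\quad(\theta>\theta'),\qquad
\frac{\psi_k^L(\theta)\psi_k^R(\theta')^\top}{f_k}\quad(\theta<\theta').
\end{equation}

The last lemma of this section uses the familiar cut-offs made from repeated convolutions; compare \cite[\S1.3]{H}.

\begin{lemma}\label{moment}
Fix $b\in(0,\frac1{10}]$, an interval $I\Subset(0,\pi/2)$ and a smooth function $\omega>0$ on $\bar I$. Let $x_I$ be the midpoint of $\{\theta^2:\theta\in I\}$, and let $1\le d\le T$. There is a real-linear map $\mathcal L$ of finite rank, from the bounded real holomorphic functions on $\Delta_{b/4}$ to the real-valued functions in $C_0^\infty(I)$, such that
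\[
t\int_I(\mathcal Lh)\,\omega\,e^{t(x_I-\theta^2)}d\theta\equiv h(t)\pmod{(t-T)^d},\qquad
\|\mathcal Lh\|_{C^m}\le C_mT^{m+2}C_I^{\,d}\sup|h| .
\]
\end{lemma}

\begin{proof}
Use the variable $x=x_I-\theta^2$, which ranges over an interval of some length $l$ centred at $0$. Let $\chi$ be the convolution of $d$ uniform probability densities of width $l/2d$ and one smooth probability density of width $1/4T$, all centred at $0$. Each uniform factor contributes $\sinh z/z$, with $z=tl/4d$, to $\hat\chi(t)=\int\chi e^{tx}dx$. The product formula shows that $|\sinh z/z|\ge1$ when $\re z^2\ge0$. Hence $|\hat\chi|\ge\frac12$ on $\Delta_{b/4}$.

Let $P$ be the Taylor polynomial of $h/(t\hat\chi)$ at $T$ of degree less than $d$. Then $P(-\partial_x)\chi$ has Laplace transform $P\hat\chi$. To estimate it, use Cauchy's inequalities for the coefficients of $P$, and let each derivative fall on a different uniform factor, at a cost $4d/l\le4T/l$. This gives the stated bound, and changing back to $\theta$ and dividing by $\omega$ defines $\mathcal Lh$.
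\end{proof}

\section{A reference potential}

Put $k^0=(\frac12,\frac12)$. At $t=0$ we can write $\psi^L_{k^0}=\varrho(\theta)(\cos\beta,\sin\beta)^\top$, where $\varrho>0$ and $\beta$ is odd and holomorphic near $0$. From now on $\beta$ is this angle, and $(u,v)$ are components in the corresponding frame. Fix $\theta_*\le1/100$ so small that $\beta$ is holomorphic and bounded by $\pi/16$ in a neighbourhood of $|\theta|\le4\theta_*$.

Let $\lambda_k$ and $\nu_k$ be the values at $t=0$ of $\lambda$ and $\nu$ in (\ref{rot}). They are linear in $k$, and $\beta'=\nu_{k^0}$. This equation gives $\beta=\frac14\theta+\frac5{128}\theta^3+\cdots$, whence
\begin{equation}\label{nu}
\nu_l=\Bigl(l_1-\frac{l_2}2\Bigr)+\Bigl(\frac{3l_1}8-\frac{9l_2}{64}\Bigr)\theta^2+\cdots .
\end{equation}
We draw two conclusions for $l,l'\in\mathbb Z^2\setminus\{0\}$. First, the leading term of $\nu_l$ has degree $0$ or $2$, and its coefficient has modulus at least $3/32$. Second, by analyticity and the compactness of the set of directions,
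\begin{equation}\label{nuint}
|\nu_l|,\ |\nu_{l'}|\ge c\ \text{ on some subinterval of length $c$ of any fixed }I\Subset(0,\theta_*).
\end{equation}

Let $I_1=(\theta_*/8,\theta_*/6)$ and $I_2=(\theta_*/5,\theta_*/4)$. Let $I_3$ be a short interval, to be fixed below, with right endpoint $\theta_3=\theta_*/2$. Take a smooth non-decreasing function $\chi_*$ which equals $0$ for $\theta\le\theta_*$ and $1$ for $\theta\ge2\theta_*$. The \emph{reference potential} is
\begin{multline}\label{ref}
(a_1,a_2)=(1-\chi_*)\bigl[-a\,(\sin2\beta,\cos2\beta)+\tilde a\,(\cos2\beta,-\sin2\beta)\bigr]\\
-\chi_*w\,(\cos\theta,\sin\theta).
\end{multline}
Here $a-\theta\in C_0^\infty(I_2)$ and $\tilde a\in C_0^\infty(I_3)$ will be exponentially small, meaning that each $C^m$ norm is $O(e^{-cT})$. The parities at the two endpoints show that (\ref{ref}) defines a smooth one-form on $\mathbb S^3$. Let $A_\infty$ be the form obtained with $a=\theta$, $\tilde a=0$ and $w=1$.

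On $(0,\theta_*]$ the system (\ref{rot}) is
\begin{equation}\label{sys}
u'=(\lambda_k-ta)u+(\nu_{k+k^0}+t\tilde a)v,\qquad v'=(\nu_{k-k^0}+t\tilde a)u-(\lambda_k-ta)v .
\end{equation}
To the left of $I_3$, therefore, $\psi^L_{k^0}$ has $v=0$ and $\psi^L_{-k^0}$ has $u=0$. We write $\Phi=\psi^L_{k^0}$. In the rotated frame,
\begin{equation}\label{Phi}
\Phi=\varrho(\theta)\,e^{-t\theta^2/2}\,(1,0)^\top\qquad\text{on }I_1 .
\end{equation}

\begin{lemma}\label{tune}
There are constants $b\in(0,\frac1{10}]$ and $c_1>0$, and an exponentially small $\tilde a$, with the following properties whenever $a-\theta$ is exponentially small. The function $f_{k^0}$ has a zero of order at least $c_1T$ at $t=T$, and $|f_{-k^0}|\ge e^{-CT}$ on $\Delta_b$.
\end{lemma}

\begin{proof}
For $\theta\ge\theta_*/8$ we have $a_2\le-c$. So for $k=\pm k^0$, $t\in\Delta_b$ and $b$ small, the components of $\psi=\psi_k^R$ in the unrotated frame satisfy
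\[
(|\psi_1|^2-|\psi_2|^2)'\le2(\re m_2+|\im m_1|)\,|\psi|^2<0 .
\]
Since $\psi\to0$ at $\pi/2$, it follows that $|\psi_2|<|\psi_1|$. Hence $|v|\le2|u|$ on $[\theta_*/8,\theta_*]$. For $k=-k^0$, the solution $\psi_k^L$ has $u=0$ on $I_1$, and the bound for $f_{-k^0}$ follows from Lemma \ref{regular}.

Now let $k=k^0$. To the right of $I_2$, the ratio $z=v/u$ of a solution satisfies
\[
z'=t\tilde a(1-z^2)+2(t\theta-\lambda_{k^0})z-\nu_{2k^0}z^2 .
\]
For $\psi^R_{k^0}$ on $[\theta_3,\theta_*]$ we have $|z|\le2$ and $\tilde a=0$, so $|z|'\ge cT|z|$. Its value $z_R(t)$ at $\theta_3$ is thus real and holomorphic on $\Delta_b$, with $|z_R|\le e^{-c_2T}$. The constant $c_2>0$ is independent of $I_3$.

For $\Phi$, the ratio vanishes at the left end of $I_3$. Take $I_3$ so short that the linearised equation amplifies by at most $e^{c_2T/100}$ across it. If $\|\tilde a\|_\infty\le e^{-3c_2T/4}$, then $z$ stays small on $I_3$, and its value at $\theta_3$ is
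\[
z_L(t)=t\int_{I_3}\tilde a\,\omega\,e^{t(\theta_3^2-\theta^2)}d\theta+\mathcal R(\tilde a;t),\qquad|\mathcal R|\le e^{c_2T/10}\|\tilde a\|_\infty^2 .
\]
Here $\omega(\theta)=\exp(-2\int_\theta^{\theta_3}\lambda_{k^0})$, and $\mathcal R$ is real and holomorphic in $t$ and continuous in $\tilde a$. Apply Lemma \ref{moment} with $d=\lceil c_1T\rceil$, where $c_1$ is so small that $C_{I_3}^{\,d}\le e^{c_2T/100}$. The map
\[
\tilde a\mapsto\mathcal L\bigl(e^{t(x_{I_3}-\theta_3^2)}(z_R-\mathcal R(\tilde a;\cdot))\bigr)
\]
preserves the ball $\|\tilde a\|_\infty\le e^{-3c_2T/4}$ in the range of $\mathcal L$. By Brouwer's theorem it has a fixed point, which is exponentially small and gives $z_L\equiv z_R\pmod{(t-T)^d}$. Neither $z_L$ nor $z_R$ depends on the values of $a$ in $I_2$.
\end{proof}

We next use $a$ to keep the other Wronskians from being too small. Let $Z$ be the set of zeros in $\Delta_b$ of all the $f_k$ with $k\ne k^0$ low. It is symmetric about the real axis.

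\begin{lemma}\label{lower}
An exponentially small $a-\theta$ can be chosen so that, for every low $k\ne k^0$, the function $f_k$ has at most $CT$ zeros in $\Delta_b$, and
\[
|f_k(t)|\ge e^{-CT}\quad\text{if }t\in\Delta_{b/2}\text{ and }\dist(t,Z)\ge T^{-13}.
\]
In particular $\#Z\le CT^3$.
\end{lemma}

\begin{proof}
Lemma \ref{tune} covers $k=-k^0$, so let $k\ne\pm k^0$. Take $a=\theta+\sum s_i\chi_i$. The $\chi_i\ge0$ are $O(T^5)$ translates of a bump $\chi(T^5\theta)$, supported in $I_2$, and every point of $I_2$ lies within $CT^{-5}$ of one of the supports. For $|s_i|\le e^{-T}$, the function $f_k$ and its first two derivatives in $s$ are bounded by $e^{CT}$ on $\Delta_b$. Also
\[
\partial_{s_i}f_k=\pm t\int\chi_i\,(u^Rv^L+v^Ru^L)\,d\theta .
\]

Fix $t\in\Delta_b$ and put $s=0$. Let $I\subset I_2$ be an interval on which $|\nu_{k\pm k^0}|\ge c$, as in (\ref{nuint}). If $|v^L|<T^{-3}|u^L|$ throughout $I$, then (\ref{sys}) gives $(v^L/u^L)'=\nu_{k-k^0}+O(T^{-2})$ there, which is impossible. The same applies with $u^L$ and $v^L$ interchanged. By connectedness, $\min(|u^L|,|v^L|)\ge\frac12T^{-3}|\psi_k^L|$ at some point of $I$. Within distance $CT^{-5}$ of that point, $u^Lv^L$ changes by a factor $1+O(1/T)$. So $|\int\chi_iu^Lv^L|\ge e^{-CT}$ for some $i$.

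Suppose that $|f_k(t)|\le e^{-C_1T}$, with $C_1$ large. Then $\psi^R_k=\varkappa\psi_k^L+O(e^{CT}|f_k|)$ on $I_2$, where $|\varkappa|\ge e^{-CT}$. Consequently $|\partial_{s_i}f_k|\ge e^{-C_2T}$ for the above $i$.

Now let $s$ range over the cube $|s_i|\le e^{-C_3T}$, with $C_3$ large. For each $(k,t)$ there are two possibilities. Either $|f_k(t)|\ge\frac12e^{-C_1T}$ on the whole cube, or the real part of a fixed unimodular multiple of $f_k(t)$ has derivative at least $\frac12e^{-C_2T}$ in one variable $s_i$ on the whole cube. In both cases the mean of $|f_k(t)|^{-1/2}$ over the cube is at most $e^{CT}$. Integrating in $t$ and summing over $k$, we find an $s$ for which
\[
\int_{\Delta_b}|f_k|^{-1/2}\,d^2t\le e^{CT}\qquad\text{for all these }k .
\]
The lower bound follows because $|f_k|^{-1/2}$ is subharmonic in any disc free of zeros. Jensen's formula, centred at a point where $|f_k|\ge e^{-CT}$, bounds the number of zeros.
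\end{proof}

The reference potential is now fixed. It retains many of the non-real eigenvalues of the model.

\begin{lemma}\label{poles}
There is a set $\mathcal C\subset Z\cap\Delta_{b/4}$ with the following properties.

(i) Its points satisfy $\im\zeta\ge\sqrt T$ and are at mutual distances at least $c/T$.

(ii) Let $t^*\in\Delta_{b/8}$, $\im t^*\ge0$ and $C\sqrt T\le\ell\le bT/8$. Then the disc $|t-t^*|<\ell$ contains a subset $\mathcal C'$ of $\mathcal C$ with at least $c\ell^3$ points, of which any disc of radius $\delta$ contains at most $1+C\delta\ell^2$.
\end{lemma}

\begin{proof}
Let $k$ and $\hat t=\hat t_{L,n,j}$ be as in Lemma \ref{model}. We first show that $f_k$ has a zero within $T^{-2}$ of $\hat t$.

Let $z$ and $\hat z$ be the ratios $\psi_2/\psi_1$, in the unrotated frame, of the left solutions for the reference and model potentials. Each solves an equation $z'=m_1(1-z^2)-2m_2z$ with $z(0)=0$. As $k_2\ge T/3$ and $\theta_*\le1/100$, we have $\re m_2\ge|m_1|+T$ for $\theta\le3\theta_*$ and $|t|\le2T$. Hence $|z|,|\hat z|<1$ there. On $[2\theta_*,3\theta_*]$ the two equations coincide, so
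\[
(z-\hat z)'=-\bigl(2m_2+m_1(z+\hat z)\bigr)(z-\hat z),
\]
and $|z-\hat z|\le2e^{-2\theta_*T}$ at $3\theta_*$. At that point the two potentials have the same right solution. The holomorphic functions
\[
F=W\bigl(\psi_k^R,(1,z)^\top\bigr),\qquad\hat F=W\bigl(\psi_k^R,(1,\hat z)^\top\bigr),\qquad\theta=3\theta_*,
\]
therefore differ by at most $2e^{-2\theta_*T}|\psi^R_k|$.

A multiple of the left model solution is within $|\hat F|$ of $\psi_k^R$ at $3\theta_*$. Join the two by a cut-off on an interval of length $1/T$. The result $\psi$ satisfies $\|\widehat D_k(t)\psi\|\le CT^{1/2}|\hat F|$ and $\|\psi\|\ge cT^{-1/2}|\psi_k^R(3\theta_*)|$. By Lemma \ref{model}, $|\hat F|\ge cT^{-3}|\psi_k^R|$ on the circle $|t-\hat t|=T^{-2}$. Since $\hat F(\hat t)=0$, Rouch\'e's theorem gives the required zero.

Choose one such zero for each $(L,n,j)$, and let $\mathcal C$ consist of those in $\Delta_{b/4}$. For given $(L,n)$, the number of values of $j$ is comparable to $T$, and the corresponding zeros form a cluster within $1/4$ of $L+iy_{L,n}$. These centres are at least $1$ apart, so (i) follows from Lemma \ref{model}.

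For (ii), take the integers $L$ with $|L-\re t^*|\le\ell/4$. Consecutive values of $y_{L,n}^2$ differ by at most $CT$. For each $L$ we can therefore select $\lceil c\ell^2/T\rceil$ values of $n$ with $\ell/4\le y_{L,n}-\im t^*\le\ell/2$. Let $\mathcal C'$ be the union of these clusters. Each $L$ contributes between $c\ell^2$ and $C\ell^2$ points. A disc of radius $\delta\ge1/4$ meets the contributions of at most $C\delta$ values of $L$. A smaller disc meets at most one cluster, in at most $1+C\delta T$ points.
\end{proof}

\section{Two interpolation problems}

Because $\#Z\le CT^3$, we can choose the following circles at distance at least $T^{-13}$ from $Z$. The first is a circle $\Gamma$ centred at $T$, of radius between $bT/3$ and $bT/2$. The others are circles $\gamma_\zeta$ centred at the points $\zeta\in\mathcal C$, of radii between $T^{-9}$ and $2T^{-9}$, together with their reflections $\bar\gamma_\zeta$ in the real axis. Let $\Omega$ be the interior of $\Gamma$ with the small circles removed. Its components are the small discs and one further component $\Omega_0$.

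Let $\mathcal H$ be the space of $L^2$ spinors on the shell $\{\theta\in I_1\}$, written in the rotated frame. Let $\mathcal O$ be the space of holomorphic functions $\Omega\to\mathcal H$ which extend continuously to the closure of each component, with the supremum norm. We regard $\Phi$ as an element of $\mathcal O$, lying in the sector $k^0$.

Fix a point of $I_1$, and let $\Phi^\sharp$ be the solution in the sector $k^0$ which equals $(0,-\varrho^{-1}e^{t\theta^2/2})^\top$ there. It is real and entire in $t$, and $W(\Phi^\sharp,\Phi)=1$. Define an operator $G(t)$ on $\mathcal H$, sector by sector, as follows. For $k\ne k^0$ it is the compression of $D_k(t)^{-1}$. For $k=k^0$ it has the kernel (\ref{green}) with $\psi_k^R$ replaced by $\Phi^\sharp$ and $f_k$ by $1$. Then $G(\bar t)^*=G(t)$, the poles of $G$ in $\Delta_b$ lie in $Z$, and Lemma \ref{lower} gives
\begin{equation}\label{Gbound}
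\|G(t)\|\le e^{CT}\quad\text{if }t\in\Delta_{b/2}\text{ and }\dist(t,Z)\ge T^{-13}.
\end{equation}

We shall perturb the potential inside the shell. Let $\alpha(\theta,\xi)$ be complex-valued and $g(\theta)$ real-valued, both smooth and supported there. Then
\[
V_{\alpha,g}(t)=t\begin{pmatrix}g&\bar\alpha\\ \alpha&-g\end{pmatrix}
\]
is the change in $\mathbb D_{tA}$ caused by adding a real one-form to $A$. The first problem is to choose $\alpha$ so that $V_{\alpha,0}\Phi$ excites each pole of $G$ by a prescribed amount. We begin with one sector.

\begin{lemma}\label{control}
Let $k\ne\pm k^0$ be low, and put $F_k=e^{-t\theta^2/2}v_k^L$. Let $p(t)=\prod_{i=1}^d(t-t_i)/T$, where $t_i\in\Delta_b$ and $d\le CT$. For each polynomial $q$ there is an $\alpha_k\in C_0^\infty(I_1)$, linear in $q$, with
\[
\int\alpha_k\,\varrho\,F_k\,d\theta\equiv q\pmod p,\qquad\|\alpha_k\|_{C^m}\le C_me^{CT}\max_{|t|=3T}|q| .
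\]
\end{lemma}

\begin{proof}
The linear functionals on entire functions modulo $p$ are
\[
\langle F\rangle_n=\frac1{2\pi iT}\oint_{|t|=3T}\frac{n(t)F(t)}{p(t)}\,dt,\qquad\deg n<d .
\]
Put $\|n\|=\max_{|t|=3T}|n|$, and note that $1\le|p|\le5^d$ on this circle. Fix an interval $I'\Subset I_1$. We shall prove that
\begin{equation}\label{obs}
\|n\|\le e^{CT}\,\|\langle F_k\rangle_n\|_{L^2(I')} .
\end{equation}
This suffices. Indeed, take a non-negative $\chi\in C_0^\infty(I_1)$ equal to $1$ on $I'$. By (\ref{obs}), the congruence has a unique solution of the form $\alpha_k=\varrho^{-1}\chi\overline{\langle F_k\rangle_n}$. It satisfies $\int\chi|\langle F_k\rangle_n|^2=\langle q\rangle_n$, whence $\|n\|\le e^{CT}\max|q|$. The $C^m$ bounds follow because $F_k$ is holomorphic in $\theta$ near $\bar I_1$.

Let $\kappa=|k_2|$ and $Y=\theta^{-\kappa}e^{-t\theta^2/2}(u_k^L,v_k^L)^\top$. To the left of $I_2$, (\ref{sys}) gives
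\begin{equation}\label{Y}
\begin{aligned}
Y_1'&=(\lambda_k-\kappa/\theta-2t\theta)Y_1+\nu_{k+k^0}Y_2,\\
Y_2'&=\nu_{k-k^0}Y_1-(\lambda_k+\kappa/\theta)Y_2 .
\end{aligned}
\end{equation}
Continue $Y$ analytically to $|\theta|<4\theta_*$ by means of these equations. As in (\ref{volt}), $|Y|\le e^{C(T+|t|)}$ there, and $Y(0)$ is independent of $t$.

Normalise $\|n\|=1$. Put $y=\langle Y\rangle_n$ and $\epsilon=\|\langle F_k\rangle_n\|_{L^2(I')}$; we may assume that $\epsilon\le1$. By (F1), $|y_2|\le e^{CT}\epsilon^\gamma$ for $|\theta|\le3\theta_*$. The second equation in (\ref{Y}) does not contain $t$, so it holds for $y$. With (\ref{nuint}), it bounds $y_1$ in the same way on an interval of fixed length. Using (F1) again and decreasing $\gamma$, we obtain $|y|\le e^{CT}\epsilon^\gamma$ for $|\theta|\le\theta_*$.

Let $R\ge4$ and $|z|=RT$, and consider
\[
y^z(\theta)=\Bigl\langle T\,\frac{Y(\theta,t)-Y(\theta,z)}{t-z}\Bigr\rangle_n .
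\]
This function vanishes at $\theta=0$. It satisfies (\ref{Y}) with $t=z$ and with the source $-2T\theta y_1$ added to the first equation. The Volterra form (\ref{volt}) therefore gives $|y^z|\le e^{CRT}\epsilon^\gamma$ for $|\theta|\le\theta_*$, with $C$ independent of $R$. On the other hand $\langle T/(t-z)\rangle_n=-n(z)/p(z)$, so that
\[
\frac{n(z)}{p(z)}\,Y(\theta,z)=y^z(\theta)-\Bigl\langle\frac{T\,Y(\theta,t)}{t-z}\Bigr\rangle_n .
\]
The last term is at most $e^{CT}$, and $|p(z)|\le(2R)^d$. By the maximum principle and (F2),
\begin{equation}\label{upperY}
\max_{|\theta|\le\theta_*,\ |z|\le RT/2}|Y(\theta,z)|\le(CR)^d\bigl(e^{CT}+e^{CRT}\epsilon^\gamma\bigr).
\end{equation}

We bound the left side from below by finding one Taylor coefficient. If $k_2>0$, put $i_0=0$. If $k_2<0$, let $\nu_*\theta^{i_0-1}$ be the leading term of $\nu_{k+k^0}$; by (\ref{nu}), $i_0\in\{1,3\}$ and $|\nu_*|\ge3/32$. In both cases $Y_1$ starts at order $\theta^{i_0}$. Induction in (\ref{Y}) shows that the coefficients of $\theta^i$ in $Y_1$ and $Y_2$ are polynomials in $t$, of degrees at most $(i-i_0)/2$ and $\max\{0,(i-i_0-1)/2\}$ respectively. For $i>i_0$, only the term $-2t\theta Y_1$ contributes to degree $(i-i_0)/2$. Thus the coefficient of $\theta^{2j+i_0}t^j$ in $Y_1$ is
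\[
\frac{(-1)^j}{j!}\quad(k_2>0),\qquad\frac{(-2)^j\nu_*}{\prod_{i=0}^j(2i+i_0+2\kappa)}\quad(k_2<0).
\]
Its modulus is at least $c(j+\kappa+2)^{-j-1}$.

Take $j=\lfloor\theta_*^2RT/12\rfloor$, which exceeds $\kappa+2$ when $R$ is large. By Cauchy's inequality, the left side of (\ref{upperY}) is at least $c3^j/j\ge e^{cRT}$. Since $d\le CT$, we may fix $R$ so large that $(CR)^de^{CT}\le\frac12e^{cRT}$. Then (\ref{upperY}) gives $\epsilon\ge e^{-CT}$, which is (\ref{obs}).
\end{proof}

\begin{lemma}\label{solve}
There is a linear map $S\mapsto(\alpha,h)$ on $\mathcal O$, with $\alpha$ smooth and supported in the shell and with $h\in\mathcal O$, such that
\[
h=G(V_{\alpha,0}\Phi-S)\quad\text{on }\Omega\setminus Z,\qquad\|h\|\le e^{CT}\|S\|,\qquad\|\alpha\|_{C^m}\le C_me^{CT}\|S\| .
\]
\end{lemma}

\begin{proof}
Only the low sectors $k\ne\pm k^0$ contribute poles. In such a sector, (\ref{green}) differs from $f_k^{-1}\psi_k^R(\theta)\psi_k^L(\theta')^\top$ by a kernel which is entire in $t$. Let $p$ be formed, as in Lemma \ref{control}, from the zeros of $f_k$ in $\Omega$ with their multiplicities. Put
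\[
\alpha=\sum_k\alpha_k(\theta)e^{i(k-k^0)\cdot\xi}.
\]
By (\ref{Phi}), $h$ has no poles provided that, for each $k$,
\[
\int\alpha_k\varrho F_k\,d\theta\equiv\tilde S_k:=\frac1t\int(\psi_k^L)^\top S_k\,d\theta\pmod p .
\]
By Hermite's formula, $\tilde S_k$ is congruent on $\Omega$ to the polynomial
\[
q(t)=\frac1{2\pi i}\int_{\partial\Omega}\frac{p(z)-p(t)}{z-t}\,\frac{\tilde S_k(z)}{p(z)}\,dz,
\]
where the integral is summed over the oriented boundaries of the components. The entire function $f_k/p$ is bounded by $e^{CT}$ on $|t|\le3T$. Lemma \ref{lower} therefore gives $|p|\ge e^{-CT}$ on $\partial\Omega$, and so $\max_{|t|=3T}|q|\le e^{CT}\|S\|$. Lemma \ref{control} supplies $\alpha_k$. The bound for $h$ holds on $\partial\Omega$ by (\ref{Gbound}), and inside by the maximum principle.
\end{proof}

The second problem is to interpolate a holomorphic function at $cT^3$ real points by a sum of simple poles on $\mathcal C$ and its reflection, using only small residues. Given continuous functions $\epsilon_\zeta$ on $\gamma_\zeta$ with $|\epsilon_\zeta|\le1$, define, for $t$ outside the small discs and $x\in\mathbb C^{\mathcal C}$,
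\begin{equation}\label{Lambda}
\begin{gathered}
E_\zeta(t)=\frac1{2\pi i}\oint_{\gamma_\zeta}\Bigl(\frac1{z-\zeta}+\epsilon_\zeta(z)\Bigr)\frac{dz}{t-z},\\
(\Lambda x)(t)=\sum_{\zeta\in\mathcal C}\Bigl(x_\zeta E_\zeta(t)+\overline{x_\zeta E_\zeta(\bar t)}\Bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{cage}
There is a constant $c_3>0$ such that the following holds for each fixed $r\in(0,b/16]$ and all large $T$. Let $q$ be a real polynomial of degree $N\le c_3r^3T^3$, whose zeros are real and within $rT/8$ of $T$. Let $H$ be real, holomorphic and bounded on $\Delta_r$. Then $\Lambda x\equiv H\pmod q$ has a solution with Euclidean norm $|x|\le3T\sup|H|$. The solution of least norm depends continuously on $H$ and the $\epsilon_\zeta$.
\end{lemma}

\begin{proof}
The real-linear functionals on real functions modulo $q$ are
\[
\mathcal F_\rho(F)=\sum_{q(s)=0}\operatorname{Res}_s(\rho F),
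\]
where $\rho=n/q$ and $n$ is a real polynomial of degree less than $N$. Let $\rho\ne0$. Call $\zeta\in\mathcal C$ \emph{admissible} if $|\zeta-T|\ge rT/4$ and $\zeta$ is at distance at least $T^{-2}$ from the zeros of $\rho$. By Lemma \ref{poles}(i), each zero excludes at most one point. If $c_3$ is small, admissible points exist by Lemma \ref{poles}(ii), and we normalise $\rho$ so that the maximum of $|\rho|$ over them is $1$.

For $R\ge rT/4$, put $\mathcal M(R)=\log\max_{|t-T|=R}|\rho|$. This is non-increasing, since $\rho$ is holomorphic outside $\Delta_{r/4}$ and vanishes at infinity. We claim that $\mathcal M(rT)\le1$.

Let $\ell\ge C\sqrt T$ and $R+4\ell\le rT$, and put $\Theta=\mathcal M(R)-\mathcal M(R+4\ell)$. We first show that, for suitable constants $c_4$ and $C_4$,
\begin{equation}\label{step}
\Theta\le c_4\ell^3\quad\Longrightarrow\quad\mathcal M(R+4\ell)\le C_4\Theta .
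\end{equation}
Let $|\rho|$ attain its maximum on $|t-T|=R+4\ell$ at $t^*$. As $\rho$ is real, we may take $\im t^*\ge0$. On the disc of radius $4\ell$ about $t^*$ we have $\log|\rho|\le\mathcal M(R)$. By Jensen's formula, $\rho$ has at most $\Theta/\log2$ zeros $z_i$ within $2\ell$ of $t^*$. Divide by their Blaschke product for that disc and apply Harnack's inequality. This gives
\begin{equation}\label{harnack}
\log|\rho(t)|\ge\mathcal M(R+4\ell)-2\Theta-\sum_i\log\frac{4\ell}{|t-z_i|},\qquad|t-t^*|<\ell .
\end{equation}
If $c_4$ is small, at least half of the set $\mathcal C'$ in Lemma \ref{poles}(ii) is admissible. For each $i$, the sum of $\log(4\ell/|\zeta-z_i|)$ over the admissible $\zeta\in\mathcal C'$ is at most
\[
\int_{T^{-2}}^{4\ell}(1+C\delta\ell^2)\,\frac{d\delta}\delta\le C\ell^3 .
\]
Averaging (\ref{harnack}) over these points, at which its left side is non-positive, proves (\ref{step}).

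The location of the zeros of $q$ gives $\mathcal M(rT/4)-\mathcal M(rT/2)\le N\log5$. So (\ref{step}), with $\ell=rT/16$ and $c_3$ small, gives $\mathcal M(rT/2)\le CN$. Next suppose that $\mathcal M(R)\le\mathfrak m$, and take $\ell=\max\{C\sqrt T,(\mathfrak m/c_4)^{1/3}\}$. Either $\mathcal M(R+4\ell)\le0$, or (\ref{step}) applies. In both cases
\[
\mathcal M(R+4\ell)\le\frac{C_4}{1+C_4}\,\mathfrak m .
\]
After $O(\log T)$ such steps the bound has fallen from $CN$ to $1$. The radius has increased by at most $C(N^{1/3}+\sqrt T\log T)$, which is less than $rT/2$ if $c_3$ is small. This proves the claim.

It follows that $|\mathcal F_\rho(H)|\le erT\sup|H|$. Take an admissible $\zeta$ with $|\rho(\zeta)|=1$. Inside $\gamma_\zeta$ we have $|\rho'/\rho|\le CT^5$, and so $|\rho|\le2$ on $\gamma_\zeta$. Since $\mathcal F_\rho$ takes the value $-\rho(z)$ on $1/(t-z)$,
\[
\mathcal F_\rho(E_\zeta)=-\rho(\zeta)+O(T^{-9}).
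\]
The functional $x\mapsto\mathcal F_\rho(\Lambda x)=2\re\sum x_\zeta\mathcal F_\rho(E_\zeta)$ thus has norm at least $1$. By duality, $\Lambda$ is surjective modulo $q$ and the stated bound holds. The least-norm right inverse of a surjective matrix depends continuously on the matrix.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
There are constants $c,c'>0$ and $C_0,C_1,\dots$ such that the following holds for all large $T$. For any set $\Sigma\subset[(1-c')T,(1+c')T]$ with at most $cT^3$ elements, there is a smooth real one-form $A$ on $\mathbb S^3$ with
\[
\|A-A_\infty\|_{C^m}\le C_m/T\quad(m\ge0),\qquad\nul\mathbb P_{tA}\ge1\quad(t\in\Sigma).
\]
If $\Sigma$ avoids a certain set of measure $O(T^{-10})$, depending only on $T$, then all these couplings can be made simple.
\end{theorem}

\begin{proof}
Let $\eta=e^{-C_*T}$. We shall first take $C_*$ large, and then take $r$ small depending on $C_*$. Put $c'=r/8$ and $c=c_3r^3/2$, and suppose for the moment that $\Sigma\cap Z=\emptyset$. For $\mathcal H$-valued functions write $[F_1,F_2](t)=(F_1(t),F_2(\bar t))$, the inner product being linear in its first argument. Both $G$ and $V_{\alpha,g}$ are symmetric for this pairing.

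\emph{Step 1: sources.} Let $\zeta\in\mathcal C$, and choose a low $k\neq k^0$ with $f_k(\zeta)=0$. At $t=\zeta$ we have $\psi_k^L=\varkappa\psi_k^R$, with $|\varkappa|\le e^{CT}$. Let $\chi(\theta)$ rise smoothly from $0$ to $1$ within $I_1$. In the sector $k$, define
\[
y_\zeta(t)=J\chi'\,\frac{\varkappa\psi_k^R-\psi_k^L}{t-\zeta},\qquad y_\zeta^*=\frac{\psi_k^L(\cdot,\zeta)}{\|\psi_k^L(\cdot,\zeta)\|^2_{L^2(I_1)}} .
\]
The first is entire in $t$, and both are bounded by $e^{CT}$ on $\Delta_b$. Since $Gy_\zeta=((1-\chi)\psi_k^L+\chi\varkappa\psi_k^R)/(t-\zeta)$,
\begin{equation}\label{res}
(G(t)y_\zeta(t),y_\zeta^*)=\frac1{t-\zeta}+\text{an entire function}.
\end{equation}
For $x\in\mathbb C^{\mathcal C}$ with $|x|\le1$, let $y\in\mathcal O$ equal $\eta x_\zeta y_\zeta$ inside $\gamma_\zeta$, $\eta y_\zeta^*$ inside $\bar\gamma_\zeta$, and $0$ on $\Omega_0$.

\emph{Step 2: the perturbation.} Let $\mathcal L$ be the map of Lemma \ref{moment} for $I=I_1$, $\omega=\varrho^2$ and $d=\lfloor T\rfloor$. Let $g$ lie in its range, with $\|g\|_\infty\le\eta$. We seek $(\alpha,h)$ equal to the image of
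\[
S=y+V_{\alpha,g}h-V_{0,g}\Phi
\]
under the map of Lemma \ref{solve}. For $C_*$ large, this is a contraction on a ball $\|\alpha\|_\infty+\|h\|\le e^{CT}\eta$. Its fixed point depends continuously on $(g,x)$, and $\|\alpha\|_{C^m}\le C_me^{CT}\eta$. Writing $V=V_{\alpha,g}$, we have
\begin{equation}\label{heq}
h=G(V\Phi-Vh-y)\qquad\text{on }\Omega\setminus Z .
\end{equation}
Wherever (\ref{Gbound}) applies, and in particular on $\partial\Omega$, we have $\|GV\|\le\frac12$. There $\mathcal G=(1+GV)^{-1}G$ is defined and symmetric, $\|\mathcal G-G\|\le e^{CT}\eta$, and $h=\mathcal G(V\Phi-y)$.

\emph{Step 3: a scalar function.} On $\Omega_0$ put
\[
\mathcal E=[V(\Phi-h),\Phi]=[V\Phi,\Phi]-[h,V\Phi].
\]
This function is holomorphic. It is real, because $h=\mathcal GV\Phi$ on $\partial\Omega_0$. By (\ref{Phi}), $[V\Phi,\Phi]=t\int g\varrho^2e^{-t\theta^2}d\theta$.

On a small circle, let $h^-=\mathcal G(V\Phi-y)$ be the boundary value of $h$ from inside. The value from $\Omega_0$ is $\mathcal GV\Phi=h^-+\mathcal Gy$. By symmetry,
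\[
[\mathcal GV\Phi,V\Phi]=[h^-,V\Phi]+[y,h^-]+[\mathcal Gy,y]\qquad\text{on }\gamma_\zeta .
\]
The first two terms extend holomorphically inside $\gamma_\zeta$. By (\ref{res}), the third equals
\[
\eta^2x_\zeta\Bigl(\frac1{t-\zeta}+\epsilon_\zeta(t)\Bigr),\qquad\epsilon_\zeta=((\mathcal G-G)y_\zeta,y_\zeta^*),
\]
up to an entire function, and $|\epsilon_\zeta|\le1$ for $C_*$ large. Cauchy's formula on $\Omega_0$ and the reality of $\mathcal E$ now give, in the notation (\ref{Lambda}),
\begin{equation}\label{E}
\mathcal E(t)=t\int g\varrho^2e^{-t\theta^2}d\theta+\mathcal E_2(t)-\eta^2(\Lambda x)(t).
\end{equation}
Here $\mathcal E_2$ is the Cauchy integral of $-[h,V\Phi]$ over $\Gamma$. It is real and holomorphic on $\Delta_{b/4}$, where $|\mathcal E_2|\le e^{CT}\eta^2$.

\emph{Step 4: the choice of $g$ and $x$.} Put $g'=-\mathcal L(e^{tx_{I_1}}\mathcal E_2)$. Then $\|g'\|_{C^m}\le C_me^{CT}\eta^2$, and we fix $C_*$ so large that $\|g'\|_\infty\le\eta$ and that $g'$ and $\alpha$ are exponentially small. The function
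\[
\mathcal E_3=t\int g'\varrho^2e^{-t\theta^2}d\theta+\mathcal E_2
\]
vanishes to order $\lfloor T\rfloor$ at $T$, and is bounded by $e^{CT}\eta^2$ on $\Delta_{b/4}$. By the Schwarz lemma, $|\mathcal E_3|\le e^{CT}r^{\lfloor T\rfloor}\eta^2$ on $\Delta_r$.

In the sector $k^0$, write $\psi^R_{k^0}=\mathfrak a\,\Phi+f_{k^0}\Phi^\sharp$. Lemma \ref{tune} and the Schwarz lemma give $|f_{k^0}|\le e^{CT}r^{c_1T}$ on $\Delta_r$. For small $r$, Lemma \ref{regular} then forces $|\mathfrak a|\ge e^{-CT}$ there. Thus $\mu=-f_{k^0}/\mathfrak a$ is real and holomorphic on $\Delta_r$, and
\begin{equation}\label{mu}
\Phi-\mu\Phi^\sharp=\psi_{k^0}^R/\mathfrak a,\qquad|\mu|\le e^{CT}r^{c_1T}.
\end{equation}
Fix $r\le b/16$ so small that $|\mathcal E_3|+|\mu|\le e^{-T}\eta^2$ on $\Delta_r$.

Let $q_1=\epsilon\prod_{s\in\Sigma}(t-s)$, with $\epsilon>0$ so small that $|q_1|\le e^{-T}$ on $\Delta_r$. Let $x'$ be the least-norm solution of
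\[
\Lambda x'\equiv\eta^{-2}(\mathcal E_3-\mu)-q_1\pmod{q_1^2}.
\]
By Lemma \ref{cage}, $|x'|\le6Te^{-T}\le1$. So $(g,x)\mapsto(g',x')$ is a continuous map of a compact convex finite-dimensional set into itself. At a fixed point, (\ref{E}) gives
\begin{equation}\label{final}
\mathcal E-\mu\equiv\eta^2q_1\pmod{q_1^2}.
\end{equation}
Hence $\mathcal E-\mu$ has a simple zero at every point of $\Sigma$. Let $A$ be the reference potential plus the one-form corresponding to $V$. It satisfies the stated bounds.

\emph{Step 5: the zero modes.} Let $t$ be near a point $s\in\Sigma$, and put $U=\Phi-h$. By (\ref{heq}), $U=\Phi-GVU$. The kernels defining $G$ make sense for all $\theta$, so this formula extends $U$ to a solution of $\mathbb D_{tA}U=0$ on $0<\theta<\pi/2$. Its part in the sectors $k\ne k^0$ is square integrable. Its part in the sector $k^0$ is a multiple of $\Phi$ to the left of $I_1$, and equals $\Phi-\mathcal E\Phi^\sharp$ to the right.

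Let $\chi_1(\theta)$ rise from $0$ to $1$ within $I_2$, and put $\Psi(t)=U+\chi_1(\mathcal E-\mu)\Phi^\sharp$. By (\ref{mu}), $\Psi(t)$ is square integrable and non-zero, and
\begin{equation}\label{Psi}
\mathbb D_{tA}\Psi(t)=(\mathcal E-\mu)(t)\,\chi_1'J\Phi^\sharp .
\end{equation}
By (\ref{final}), $\Psi(s)$ is a zero mode. Differentiating (\ref{Psi}) at $s$ and pairing with $\Psi(s)$, we obtain
\[
(\sigma\cdot A\,\Psi(s),\Psi(s))=(\mathcal E-\mu)'(s)\,W(\Phi^\sharp,\Phi)\ne0 .
\]
On the shell, any zero mode $\psi$ at $s$ satisfies $(1+GV)\psi=\mathrm{const}\cdot\Phi$, and its values there determine it. If $\dist(s,Z)\ge T^{-13}$, then $1+GV$ is invertible, so the kernel is one-dimensional and $s$ is simple. The real numbers within $T^{-13}$ of $Z$ form a set of measure $O(T^{-10})$.

Finally, if $\Sigma$ meets $Z$, approximate it by sets which do not. The corresponding forms are bounded in every $C^m$, so a subsequence converges in $C^\infty$. Having a non-trivial kernel is a closed condition on $(t,A)$, and the limit has the required properties.
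\end{proof}

We return to $\mathbb R^3$.

\begin{theorem}\label{uniform}
For every large $M$ there is an $A^{(M)}\in[C_0^\infty(\mathbb R^3)]^3$ with $\|A^{(M)}\|_3+\|\curl A^{(M)}\|_{3/2}\le M$ which has at least $cM^3$ simple couplings in $(\frac12,1)$. Consequently, for all large $T$,
\[
cT^3\le\sup\{N_B(T):B\in\mathcal B,\ \|B\|_{3/2}\le1\}\le CT^3 .
\]
\end{theorem}

\begin{proof}
Take a form from Theorem \ref{main} with $\lfloor cT^3\rfloor$ simple couplings, project it to $\mathbb R^3$, and multiply it by $3T/2$. The couplings now lie in $(\frac12,1)$, and the two norms are $O(T)$. Cutting off the potential at a large radius changes it arbitrarily little in $L^3$, and its curl arbitrarily little in $L^{3/2}$. The simple couplings therefore persist. This proves the first statement, with $T$ a small multiple of $M$. The field $T^{-1}\curl A^{(T)}$ gives the lower bound, and the upper bound is (\ref{ET}).
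\end{proof}

To obtain a single field, we place such potentials far apart.

\begin{lemma}\label{glue}
Let $A_1,A_2,\dots$ be a finite or infinite sequence in $[C_0^\infty(\mathbb R^3)]^3$, with $\sum\|A_n\|_3^3<\infty$. Let $\Sigma_n$ be a finite set of simple couplings of $A_n$, and let $\epsilon_n>0$. Then there are numbers $\tau_n$ with $|\tau_n-1|<\epsilon_n$, and points $x_n$ with $x_1=0$, such that
\[
A=\sum_n\tau_nA_n(\cdot-x_n)
\]
is a locally finite sum with disjoint supports, and has a simple coupling within $\epsilon_n$ of each $s\in\Sigma_n$. These couplings are distinct for distinct pairs $(n,s)$.
\end{lemma}

\begin{proof}
Let $U_n$ be a ball containing the support of $A_n$. When the translated balls are disjoint, $K_A$ has the same non-zero eigenvalues and multiplicities as its compression to their union. We view this compression as a matrix operator $\mathbf K$ on the $\ell^3$ sum of the spaces $[L^3(U_n)]^2$. Its diagonal entries are the compressions of $\tau_nK_{A_n}$. For fixed $m\neq n$, its $(m,n)$ entry has norm $O(|x_m-x_n|^{-2})$.

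Obtain $\mathbf K_n$ from $\mathbf K$ by deleting the off-diagonal entries having an index greater than $n$, and setting $\tau_m=1$ for $m>n$. Each $\mathbf K_n$ is compact, with spectrum symmetric about the real axis. Given $\mathbf K_{n-1}$, choose $\tau_n$ close to $1$ so that none of the numbers $-\tau_n/s$, $s\in\Sigma_n$, is an eigenvalue of its other diagonal blocks. These numbers are then simple eigenvalues of the block-diagonal operator with the new value of $\tau_n$. For $|x_n|$ large, they persist as simple real eigenvalues of $\mathbf K_n$.

In this way $\|\mathbf K_n-\mathbf K_{n-1}\|$ can be made as small as we wish. We choose these differences successively so small that every simple real eigenvalue already created survives all later steps, and the limit $\mathbf K$, within the required distance.
\end{proof}

\begin{theorem}\label{single}
(i) For every $\varepsilon>0$ there is a smooth $B\in\mathcal B$ such that
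\[
N_B(T)\ge\frac{T^3}{(\log T)^{2+\varepsilon}}\qquad\text{for all large }T .
\]
(ii) Let $\omega$ be any positive function with $\omega(T)\to\infty$ as $T\to\infty$. Then
\[
\Bigl\{B\in\mathcal B:\ \limsup_{T\to\infty}\frac{\omega(T)N_B(T)}{T^3}=\infty\Bigr\}
\]
contains a dense $G_\delta$ subset of $\mathcal B$.
\end{theorem}

\begin{proof}
(i) Put $\delta_n=n^{-2/3-\varepsilon/6}$, so that $\sum\delta_n^{3/2}<\infty$. For large $n$, let $A_n=2^{-n}A^{(2^n\delta_n)}$. Then $\|A_n\|_3+\|\curl A_n\|_{3/2}\le\delta_n$, and $A_n$ has at least $c\delta_n^3\,8^n$ simple couplings in $(2^{n-1},2^n)$. Lemma \ref{glue} gives a smooth $B\in\mathcal B$ with at least as many couplings in each of these intervals. Hence $N_B(T)\ge cT^3(\log T)^{-2-\varepsilon/2}$ for all large $T$.

(ii) For $j\in\mathbb N$, let $\mathcal U_j$ consist of the fields which, for some $T>j$, have more than $jT^3/\omega(T)$ simple couplings in $(0,T)$. This set is open, since simple couplings are stable.

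Curls of test fields are dense in $\mathcal B$. Given a test field $A_1$ and $\delta>0$, apply Lemma \ref{glue} to $A_1$ and $A_2=T^{-1}A^{(\delta T)}$. We obtain a field within $2\delta$ of $\curl A_1$ which has at least $c\delta^3T^3$ simple couplings in $(0,T)$. For large $T$ it belongs to $\mathcal U_j$. Thus each $\mathcal U_j$ is dense, and by Baire's theorem $\bigcap_j\mathcal U_j$ is the required subset.
\end{proof}

\end{document}
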